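\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}^1}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\OM}{{\cal O}_M}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Quivers, desingularizations and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Reineke's theorem that every directed partition
of the positive roots yields desingularizations of the orbit closures of
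representations of a Dynkin quiver. The axioms of a directed partition are
read as statements on the kernel and the image of a single linear map. Two
applications of Cramer's rule then determine the image of Reineke's
morphism and produce its inverse over the orbit. The proof is valid over
any field, and it leads to a necessary and sufficient criterion for all
quivers without oriented cycles.
\end{abstract}

\parindent0pt
\parskip1ex

\section{Introduction}

Orbit closures of representations of Dynkin quivers generalize
determinantal varieties and varieties of complexes. M. Reineke
(\cite{Re}, Theorem 2.2) showed that each of them is resolved by a
homogeneous vector bundle over a flag variety, extending the result of
\cite{ADK} for equioriented quivers of type $A$. His theorem gives a
geometric meaning to monomial bases of quantized enveloping algebras, and
it underlies the formulae for equivariant classes of orbit closures in
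\cite{Bu}, \cite{KS}, \cite{Rim}.

The proof in \cite{Re} analyses all filtrations of a given type by means
of a result from \cite{ReFM} on extensions of degenerations. The purpose
of this note is to show that it is enough to consider one filtration, the
split one, together with the linear equation
$$Nx=xM$$
for homomorphisms from the given representation $M$ to a variable
representation $N$. By Cramer's rule, the solution $x=1$ for $N=M$ extends
regularly to nearby $N$, provided that the rank of the system does not
increase. For block triangular $N$ and $x$, this shows that the vector
bundle has a dense orbit. For $N$ in the orbit of $M$, it gives a section
with this dense orbit as its image. A section with dense image is an
inverse, and the theorem follows.

In section 2, we recall Reineke's construction and state the theorem.
Section 3 contains the proof, which uses no results on degenerations, no
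induction and no formulae for dimensions of orbits or bundles. In section
4, we show that the vanishing conditions entering the proof are also
necessary. The sources of the ideas and the relation to other proofs, in
particular to the criterion of \"O. Eir\'{\i}ksson and J. Sauter
(\cite{ES}), are discussed in section 5.

\section{Flags and directed partitions}\label{const}

The construction in this section is that of (\cite{Re}, section 2).

Let $k$ be a field, and let $Q$ be a quiver whose underlying graph is a
finite disjoint union of Dynkin diagrams of type $A,D,E$. Fix a total
ordering of its set of vertices $I$ such that $i<j$ for every arrow
$h:i\rightarrow j$. Given a finite dimensional $I$-graded $k$-vector space
$V$, put
$$\fg=\bigoplus_{i\in I}\End_k(V_i),\qquad
R=\bigoplus_{h:i\rightarrow j}\Hom_k(V_i,V_j).$$
The points of $R$ are the representations of $Q$ on $V$. For $x\in\fg$ and
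$N\in R$, we define $xN,Nx\in R$ by $(xN)_h=x_jN_h$ and $(Nx)_h=N_hx_i$.
The group $G=\prod_i{\rm GL}(V_i)$ of units of $\fg$ acts on $R$ by
$N\mapsto gNg^{-1}$.

As usual, orbits, closures and images are meant in the sense of varieties,
that is, they are computed over an algebraic closure $\overline{k}$. The
orbit $\OM$ of a $k$-representation $M$ is open in its closure and defined
over $k$ (\cite{Bor}, 1.8 and 6.7).

Let ${\bf i}\in I^\nu$ and ${\bf a}\in{\bf N}^\nu$ be sequences with
$\sum_{l:\,i_l=i}a_l=\dim V_i$ for all $i\in I$. A flag of type
$({\bf i},{\bf a})$ is a chain $F$ of graded subspaces
$$V=F^0\supset F^1\supset\ldots\supset F^\nu=0$$
in which $F^{l-1}/F^l$ has dimension $a_l$ and is concentrated at the
vertex $i_l$. These flags form a variety ${\cal F}$, which is a product of
partial flag varieties of the $V_i$; in particular, $G$ acts transitively
on it. Consider the closed $G$-stable subvariety
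$$X=\{(N,F)\in R\times{\cal F}\,:\,N_h(F^l_i)\subset F^l_j
\mbox{ for all $l$ and all }h:i\rightarrow j\}$$
and the projection $\pi:X\rightarrow R$. The fibre of $X$ over a flag $F$
is a linear subspace of $R$. The big cell around $F$ is isomorphic to a
unipotent subgroup of $G$ via $g\mapsto gF$, and
$(g,N)\mapsto(gNg^{-1},gF)$ trivializes $X$ over this cell. Thus $X$ is a
vector bundle over the smooth irreducible projective variety ${\cal F}$.
It follows that $X$ is smooth and irreducible, and that $\pi$ is
projective.

It remains to choose the type $({\bf i},{\bf a})$. We write $L_\alpha$ for
the indecomposable representation attached to a positive root $\alpha$ by
Gabriel's theorem.

\begin{definition} A directed partition is a partition
$({\cal I}_1,\ldots,{\cal I}_s)$ of the set of positive roots such that,
for $\alpha\in{\cal I}_t$ and $\beta\in{\cal I}_u$, we have
$\Hom(L_\alpha,L_\beta)=0$ if $t>u$, and $\Ext(L_\alpha,L_\beta)=0$ if
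$t\leq u$.
\end{definition}

Fix a directed partition and a $k$-representation $M\in R$. Decompose $M$
into indecomposables, and collect in $M_{(t)}$ the summands whose roots
lie in ${\cal I}_t$. Then $M=M_{(1)}\oplus\ldots\oplus M_{(s)}$ and
\begin{equation}\label{van}
\Hom(M_{(t)},M_{(u)})=0\mbox{ for }t>u,\qquad
\Ext(M_{(t)},M_{(u)})=0\mbox{ for }t\leq u.
\end{equation}
Let $V_{t,i}\subset V_i$ be the space of $M_{(t)}$ at the vertex $i$. List
in lexicographic order the pairs $(t,i)$ such that $i$ lies in the support
of a root in ${\cal I}_t$; all other pairs have $V_{t,i}=0$. If $(t,i)$ is
the $l$-th pair in the list, put $i_l=i$ and $a_l=\dim V_{t,i}$. This is
the monomial $({\bf i},{\bf a}(M))$ of \cite{Re}, and from now on $X$ and
$\pi$ refer to it.

\begin{theorem}[Reineke]\label{main} The image of $\pi$ is
$\overline{\OM}$, and $\pi^{-1}(\OM)\rightarrow\OM$ is an isomorphism.
Hence $\pi:X\rightarrow\overline{\OM}$ is a desingularization.
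\end{theorem}

\section{Construction of the inverse}\label{inverse}

The decomposition of $M$ divides $\fg$ and $R$ into blocks
$$\fg_{tu}=\bigoplus_{i\in I}\Hom_k(V_{t,i},V_{u,i}),\qquad
R_{tu}=\bigoplus_{h:i\rightarrow j}\Hom_k(V_{t,i},V_{u,j}).$$
We denote the block triangular parts by
$$\fp=\bigoplus_{t\leq u}\fg_{tu},\qquad P=\fp\cap G,\qquad
Y=\bigoplus_{t\leq u}R_{tu}.$$
Let $F_0\in{\cal F}$ be the flag for which $F_0^l$ is the sum of the
$V_{t,i}$ over the pairs following the $l$-th one. An element of $\fg$ or
of $R$ preserves $F_0$ if and only if its components
$V_{t,i}\rightarrow V_{u,j}$ vanish for $(t,i)>(u,j)$. In both cases only
components with $i\leq j$ occur, so this inequality just means $t>u$. Thus
$P$ is the stabilizer of $F_0$, and $Y\times\{F_0\}$ is the fibre of $X$
over $F_0$. In particular, $\xi=(M,F_0)$ is a point of $X$.

For $N\in R$, we consider the linear map
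$$\delta_N:\fg\rightarrow R,\qquad \delta_N(x)=Nx-xM.$$
Its kernel is $\Hom(M,N)$ by definition.

\begin{lemma}\label{blocks} The conditions (\ref{van}) are equivalent to
$\Ker\delta_M\subset\fp$ and $\delta_M(\fp)=Y$.
\end{lemma}

\proof Since $M$ is block diagonal, $\delta_M$ is the direct sum of the
maps
$$\delta_{tu}:\fg_{tu}\rightarrow R_{tu},\qquad
x\mapsto M_{(u)}x-xM_{(t)}.$$
The kernel of $\delta_{tu}$ is $\Hom(M_{(t)},M_{(u)})$. Up to equivalence,
the extensions with quotient $M_{(t)}$ and subobject $M_{(u)}$ are the
representations $(v,w)\mapsto(M_{(t)}v,\,zv+M_{(u)}w)$ for $z\in R_{tu}$.
A graded section $v\mapsto(v,-xv)$ of such an extension is a homomorphism
if and only if $z=\delta_{tu}(x)$. So $\delta_{tu}$ is surjective if and
only if $\Ext(M_{(t)},M_{(u)})=0$. \hb

The two conditions on $\delta_M$ are preserved by extension of scalars,
and a $k$-morphism is an isomorphism if it becomes one over
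$\overline{k}$. We therefore assume from now on that $k$ is algebraically
closed. The next lemma is the form of Cramer's rule which we need.

\begin{lemma}\label{cramer} Let $A\subset\fg$ be a linear subspace
containing $1$, and let $Z\subset R$ be a locally closed subvariety
containing $M$. Suppose that $\dim\delta_N(A)\leq\dim\delta_M(A)$ for all
$N\in Z$. Then there are an open neighbourhood $U$ of $M$ in $Z$ and a
morphism $\gamma:U\rightarrow A\cap G$ such that
$N=\gamma(N)M\gamma(N)^{-1}$ for all $N\in U$.
\end{lemma}

\proof Choose a complement $A'$ to $A\cap\Ker\delta_M$ in $A$ and a linear
projection $q$ of $R$ onto $\delta_M(A)$. The map
$\psi_N=q\delta_N|_{A'}:A'\rightarrow\delta_M(A)$ is invertible for $N=M$,
hence for $N$ in an open neighbourhood $U$ of $M$ in $Z$. The formula
$$\gamma(N)=1-\psi_N^{-1}q\delta_N(1)$$
defines a morphism $U\rightarrow A$ with $\gamma(M)=1$ and
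$q\delta_N(\gamma(N))=0$. For $N\in U$, the map
$q:\delta_N(A)\rightarrow\delta_M(A)$ is surjective, hence injective by
the assumption on dimensions. Thus $\delta_N(\gamma(N))=0$, that is,
$N\gamma(N)=\gamma(N)M$. Finally, we shrink $U$ so that $\gamma(N)$ is
invertible. \hb

{\bf Proof of Theorem \ref{main}: } First take $A=\fp$ and $Z=Y$. Products
of block triangular maps are block triangular, so
$\delta_N(\fp)\subset Y=\delta_M(\fp)$ for all $N\in Y$. By Lemma
\ref{cramer}, the $P$-orbit of $M$ contains a non-empty open subset of the
vector space $Y$. Thus the closure of $G\xi$ contains $Y\times\{F_0\}$.
The $G$-translates of this fibre cover $X$, so $G\xi$ is dense in $X$.
Since $\pi$ is closed, we get
$$\pi(X)=\overline{\pi(G\xi)}=\overline{\OM}.$$

The stabilizer $G\cap\Ker\delta_M$ of $M$ lies in $P$ by Lemma
\ref{blocks}, so it fixes $\xi$. Hence
$$\sigma:\OM\rightarrow\pi^{-1}(\OM),\qquad gMg^{-1}\mapsto g\xi$$
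is a well-defined $G$-equivariant map of sets, and $\pi\sigma={\rm id}$.

Now take $A=\fg$ and $Z=\OM$. The rank of $\delta_N$ is constant on $\OM$,
since $\Hom(M,N)\simeq\End(M)$ there. By Lemma \ref{cramer}, we have
$\sigma(N)=\gamma(N)\xi$ near $M$. So $\sigma$ is a morphism near $M$, and
by equivariance it is a morphism everywhere. The morphism $\sigma\pi$ is
the identity on the dense subset $G\xi$ of the open subvariety
$\pi^{-1}(\OM)$ of $X$, hence on all of it. Thus $\sigma$ is inverse to
$\pi$ over $\OM$. \hb

\remark In positive characteristic, a bijective morphism between smooth
varieties need not be an isomorphism. This question does not arise above,
since the inverse is constructed as a morphism.

\example Let $Q$ be the quiver $i\rightarrow j$, with simple roots
$\alpha_i,\alpha_j$ and directed partition ${\cal I}_1=\{\alpha_j\}$,
${\cal I}_2=\{\alpha_i,\alpha_i+\alpha_j\}$. Let $M:V_i\rightarrow V_j$
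have rank $r$. Then $X$ consists of the pairs $(N,W)$, where
$W\subset V_j$ is an $r$-dimensional subspace containing ${\rm Im}\,N$. We
have $Y=\Hom_k(V_i,{\rm Im}\,M)$ and $\sigma(N)=(N,{\rm Im}\,N)$. The two
applications of Lemma \ref{cramer} recover two familiar facts: the
surjections are dense in $Y$, and the image of a matrix of constant rank
depends regularly on the matrix.

\section{Necessity of the vanishing conditions}\label{nec}

The Dynkin hypothesis served only to provide a decomposition satisfying
(\ref{van}). So let $Q$ now be any finite quiver without oriented cycles,
with vertices ordered as before, and let
$M=M_{(1)}\oplus\ldots\oplus M_{(s)}$ be any decomposition of a
representation. Define $\pi:X\rightarrow R$ as in section \ref{const},
using all pairs $(t,i)$. Pairs with $V_{t,i}=0$ only repeat a member of
the flag, so they do not affect $X$.

\begin{proposition} The morphism $\pi$ has image $\overline{\OM}$ and is
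an isomorphism over $\OM$ if and only if the conditions (\ref{van}) hold.
\end{proposition}

\proof The proof of sufficiency in section \ref{inverse} applies without
change. For the converse, we may again assume $k=\overline{k}$. If
$g\in G$ and $N=gMg^{-1}$ lies in $Y$, then $(N,F_0)$ and $(N,gF_0)$ both
belong to $\pi^{-1}(N)$, which forces $g\in P$. This has two consequences.
First, $\Aut(M)\subset P$. Since $\Aut(M)$ is open and dense in
$\Ker\delta_M$, we get $\Ker\delta_M\subset\fp$. Second, the $P$-orbit of
$M$ equals $Y\cap\OM$, which is open in $Y$ because
$Y\subset\overline{\OM}$. Therefore
$$\dim Y=\dim P-\dim\Aut(M)=\dim\fp-\dim\Ker\delta_M=\dim\delta_M(\fp).$$
Thus $\delta_M(\fp)=Y$, and Lemma \ref{blocks} gives (\ref{van}). \hb

\section{Relation to earlier work}\label{rel}

The ingredients of section \ref{inverse} are classical. The description of
$\Hom$ and $\Ext$ by the maps $\delta_{tu}$ is due to C. M. Ringel
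(\cite{Ri}). Lemma \ref{cramer} is a local form of the fact that kernels
of linear maps of constant rank form a vector bundle, which K. Bongartz
applies to spaces of homomorphisms in \cite{Bo}. For $s=1$, the first half
of the proof is the standard statement that a representation without
self-extensions has an open orbit. Maps such as $\pi$ are collapsings in
the sense of G. Kempf (\cite{Ke}). The strategy of finding a dense
$P$-orbit in the fibre, with the full stabilizer contained in $P$, is
borrowed from the Jacobson-Morozov resolution of nilpotent orbit closures
(compare \cite{He}, and \cite{Rd} for a graded setting). What this note
adds is the reduction of both assertions of Theorem \ref{main} to Lemma
\ref{cramer}, by way of Lemma \ref{blocks}.

We compare this with the other approaches known to us.

\begin{enumerate}
\item The proof in \cite{Re} starts from (\cite{ReFM}, Lemma 4.4; see also
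\cite{ReGE}), which controls extensions of degenerations and includes a
statement on the case of equality. This result is iterated and combined
with the density of the orbits of the $M_{(t)}$ to find the image. Its
equality case identifies the subquotients of an arbitrary flag over $M$;
an induction splits the flag, and the vanishing of $\Hom$ shows that it is
unique. Finally, bijectivity is turned into an isomorphism by means of
$\OM\simeq G/\Aut(M)$ and associated fibre bundles. None of these steps is
needed here, since we never examine an arbitrary flag over $M$. The
uniqueness of the flag is a consequence of $\sigma\pi={\rm id}$.

\item The closest work is (\cite{ES}, section 2). There, dense $P$-orbits
in $Y$ are related to dense $G$-orbits in $X$; our passage from $Y$ to $X$
is the easy direction of this relation. It is also stated there that a
collapsing onto an orbit closure is a resolution precisely when the two
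dimensions agree. Theorem \ref{main} can be deduced along these lines,
after computing $\dim X$ and $\dim\OM$ with the Euler form. The criterion
rests on a lemma, whose proof is omitted in \cite{ES}, on the smoothness
and irreducibility of the fibres over the orbit. To prove it in our
situation, one uses associated fibre bundles, the separability of the
orbit map and the connectedness of $\Aut(M)$. The section $\sigma$
replaces this lemma as well as the dimension count.

\item For two summands, the image of the collapsing is determined in
(\cite{LW}, section 1) from the vanishing of $\Ext$ alone, by a
codimension formula of A. Schofield. The first paragraph of the proof of
Theorem \ref{main} also uses only the vanishing of $\Ext$. It gives the
same conclusion for any number of summands, without that formula.
\end{enumerate}

\end{document}
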